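\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\diag}{\mathop{\rm diag}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hN}{\widehat{\mathcal{N}}}
\newcommand{\hD}{\widehat{D}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf Overlaps and quenches\\[4pt] in $SU(N)$-invariant impurity models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{8mm}

\begin{abstract}
We consider $SU(N)$-invariant spin chains whose sites carry arbitrary symmetric representations. For every $N$ we express the overlap of two eigenstates with different values of an impurity parameter through determinants built from the transfer matrix eigenvalues. For an impurity in the vector representation we do the same for all impurity operators, and for the addition of a site. This gives all transition probabilities after a sudden change of the coupling in the $SU(N)$ Kondo model of finite size, together with the Loschmidt amplitude and the one-electron spectral weights.
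\end{abstract}

\section{Introduction}

To describe the dynamics of a Bethe ansatz solvable model one needs matrix elements between its eigenstates. For $SU(2)$ many of them are determinants \cite{Sla89,KitMT99}. For $SU(3)$, determinant formulas for the form factors of the diagonal monodromy matrix entries were derived in \cite{BelPRS} from the overlap of two eigenvectors with different twists. For general $N$, separation of variables gives determinants for such overlaps and for a family of form factors \cite{GroLR,MaiNV,GroPR}. In these results both states belong to the same spin chain, and only the twist may change.

The basic non-equilibrium problem for a quantum impurity is of a different kind. One changes the coupling of the impurity suddenly and expands the old state in the new eigenstates \cite{VasTHS}. In the Kondo model the coupling enters the Bethe ansatz as the inhomogeneity of one site \cite{AndFL,TsvW}, so the two states are generated by different monodromy matrices. For $SU(2)$ and zero initial coupling the overlap reduces to Slavnov's determinant \cite{Bet}. For two non-zero couplings, Lukyanov, Saleur, Jacobsen and Vasseur \cite{LukSJV} proposed a field theory formula for the overlap of the $SU(2)$ ground states, and pointed out that a direct calculation from the Bethe wave functions had been out of reach. The analogous question for the boundary field of the open XXZ chain was treated in \cite{AbeKT}.

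Here we solve this problem at finite size, for every $N$ and for excited states as well as ground states. The result has the form
\begin{equation}\label{intro}
\frac{\langle C|B\rangle\langle B|C\rangle}{\langle C|C\rangle\langle B|B\rangle}
=\frac{D(C,B)\,D(B,C)}{D(C,C)\,D(B,B)} .
\end{equation}
The states $C$ and $B$ have different impurity parameters, and $D$ is an explicit determinant that depends only on their transfer matrix eigenvalues. Its size is $(N-1)M$, where $M$ is the number of bulk sites, and it reduces to $M$ for a bulk in the vector representation. The sites may carry any symmetric representations, which covers the spin sectors of the exactly screened, underscreened and multichannel Kondo models \cite{TsvW,AndD}. The bulk may be homogeneous. For an impurity in the vector representation we also obtain the matrix elements of all impurity operators between $C$ and $B$, and the overlaps between chains of different lengths.

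The proof uses two ideas from separation of variables. The first is to generate covectors by transfer matrices \cite{MaiN}, and to choose them independent of the twist eigenvalues \cite{RyaV}. The second is to obtain a determinant from a linear system satisfied by the difference of two eigenvalues \cite{CavGL}. We add two observations. The covectors attached to the bulk sites do not depend on the impurity parameter at all; a related localization property was used for another purpose in \cite{BarBLR}. Moreover, in a subspace of fixed weight the linear system closes on the bulk sites alone.

Section~\ref{S-N} fixes the notation, and section~\ref{S-R} states the results. In section~\ref{S-K} we apply them to the Kondo model. The derivation is given in section~\ref{S-D}. Two auxiliary arguments are placed in the appendices.

\section{Notation\label{S-N}}

Let $V=\mathbb{C}^N$, $N\ge2$, with basis $e_a$ and matrix units $E_{ab}$. A site of spin $s\ge1$ carries the space $S^s$ of homogeneous polynomials of degree $s$ in $x_1,\dots,x_N$. We identify $S^1=V$ by $x_a=e_a$. The $L$-operator acts in $V\otimes S^s$:
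\begin{equation}
L(u)=1+\frac{X}{u},\qquad X=\sum_{a,b}E_{ab}\otimes x_b\,\partial_a .
\end{equation}
The eigenvalues of $X$ are $s$ and $-1$. For $s=1$ it is the permutation, and $L(u)$ is the $SU(N)$-invariant $R$-matrix.

We take an impurity site $0$ and bulk sites $1,\dots,M$, with spins $s_j$ and inhomogeneities $\theta_j$. The monodromy matrix is
\begin{equation}\label{T}
T(u)=K\,L_0(u-\theta_0)L_1(u-\theta_1)\cdots L_M(u-\theta_M),
\end{equation}
where $K=\diag(\kappa_1,\dots,\kappa_N)$ is invertible. We call this the \emph{long chain}. The \emph{short chain} is obtained by omitting site $0$. We always assume that a chain is \emph{admissible}: any two of its strings $\{\theta_j,\theta_j-1,\dots,\theta_j-s_j\}$ are either equal or disjoint. This is an open condition, and it allows a homogeneous bulk.

The commuting transfer matrices are
\begin{equation}\label{tk}
t_k(u)=\tr_{\wedge^kV}T_1(u)T_2(u-1)\cdots T_k(u-k+1)
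=\tr_{\wedge^kV}K\prod_j^{\longrightarrow}\Bigl(1+\frac{X^{(k)}_j}{u-\theta_j}\Bigr).
\end{equation}
Subscripts of $T$ label copies of $V$, and $X^{(k)}$ is the sum of $X$ over the $k$ copies. The second equality is proved in appendix~\ref{A-L}. We set $t_0=1$, and $t_k=0$ for $k<0$ or $k>N$.

A joint eigenvalue is denoted by a letter such as $C$. It is a collection of functions $\tau^C_k(u)$. By \eqref{tk},
\begin{equation}
\Lambda^C_k(u)=\Lambda_0(u)\,\tau_k^C(u),\qquad \Lambda_0(u)=\prod_j(u-\theta_j),
\end{equation}
are polynomials. The product runs over the sites of the chain to which $C$ belongs. The polynomial $\Lambda_N=\det K\prod_j(u-\theta_j+s_j)$ does not depend on the state.

The \emph{weight} $\lambda=(\lambda_1,\dots,\lambda_N)$ of a vector lists its total degrees in $x_1,\dots,x_N$. We write $\epsilon_a$ for the weight of $e_a$. Let $\sigma_k$ be the elementary symmetric functions of the $\kappa_a$, and let $\sigma_k^a=\kappa_a\partial\sigma_k/\partial\kappa_a$. On vectors of weight $\lambda$, \eqref{tk} gives
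\begin{equation}\label{asym}
t_k(u)=\sigma_k+\frac1u\sum_a\sigma^a_k\lambda_a+O(u^{-2}).
\end{equation}

An eigenvalue $C$ is \emph{simple} if its generalized joint eigenspace is one-dimensional. It then has a weight $\lambda^C$ and a spectral projector $\Pi_C=|C\rangle\langle C|$, where $\langle C|C\rangle=1$. The left side of \eqref{intro} is $\tr\Pi_C\Pi_B$.

If $|\kappa_a|=1$ and $\mathrm{Re}\,\theta_j=(s_j-1)/2$, the projectors are orthogonal, and $\tr\Pi_C\Pi_B$ is the transition probability. Indeed, \eqref{tk} and $(\wedge^kV)^*\simeq\wedge^{N-k}V\otimes\det^{-1}$ show that $t_k(u)^\dagger$ is proportional to $t_{N-k}(-\bar u-1)$. If, in addition, all $s_j=1$ and the $\kappa_a$ are distinct, every weight subspace has a cyclic vector for the transfer matrices \cite[Corollary 5.4]{MukTV}. In that case all eigenvalues are simple.

We shall not need Bethe roots, but they can be substituted in all our formulas. If $Q_a$ is the polynomial whose zeros are the roots of level $a$, and $Q_0=Q_N=1$, then \cite{KulR}
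\begin{equation}
\begin{aligned}
\tau_k(u)&=\sum_{a_1<\dots<a_k}\ \prod_{i=1}^k\chi_{a_i}(u-i+1),\\
\chi_a(u)&=\kappa_a\,\frac{Q_{a-1}(u+1)Q_a(u-1)}{Q_{a-1}(u)Q_a(u)}\prod_j\Bigl(1+\frac{\delta_{a1}s_j}{u-\theta_j}\Bigr).
\end{aligned}
\end{equation}

Finally we recall the Cherednik--Bazhanov--Reshetikhin formula \cite{Che,BazR} (see also \cite[Section 6.5]{Mol} and \cite{KunNS}). Let $\mu$ be a Young diagram with column lengths $\mu'_1\ge\dots\ge\mu'_m\ge0$. Number its boxes column by column, from top to bottom, and let $c_i$ be the column index minus the row index of the $i$th box. Let $W_\mu$ be the irreducible $GL(N)$-submodule of highest weight $\mu$ in $\bigotimes_l\wedge^{\mu'_l}V\subset V^{\otimes|\mu|}$. Then $W_\mu$ is invariant under $T_1(u+c_1)\cdots T_{|\mu|}(u+c_{|\mu|})$, and under the same product for each single $L$-operator. For any matrix $K$,
\begin{equation}\label{CBR}
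t_\mu(u):=\tr_{W_\mu}T_1(u+c_1)\cdots T_{|\mu|}(u+c_{|\mu|})
=\det_{1\le l,p\le m}t_{\mu'_l-l+p}(u+p-1).
\end{equation}
We denote the eigenvalue of $t_\mu$ by $\tau_\mu$.

\section{Determinant expressions for the overlaps\label{S-R}}

\subsection{The determinants}

Let $C$ and $B$ be eigenvalues of two chains, long or short, with the same bulk. Fix a site $j$ of the chain of $C$ and put $s=s_j$. We define two families of functions near $u=\theta_j$.

The functions $w_0=1,w_1,\dots,w_s$ depend only on $C$. They are found successively from
\begin{equation}\label{w}
\sum_{i=0}^{m}(-1)^{m-i}\,w_i(u)\,\Lambda^C_{m-i}(u-i)=0,\qquad m=1,\dots,s.
\end{equation}
The functions $q_{a,n}$, with $a=1,\dots,N-1$ and $n\ge1$, depend only on $B$. For $n>s$ we put $q_{a,n}=\delta_{n,s+a}$. The others are found from
\begin{equation}\label{q}
\sum_{k=0}^N(-1)^k\,\tau^B_k(u-n)\,q_{a,n+k}(u)=0,\qquad n=s,s-1,\dots,1.
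\end{equation}
By admissibility, all these functions are regular at $\theta_j$ for a bulk site. For $j=0$ this will follow from the assumptions of theorem~\ref{Th2}.

For a collection of polynomials $P=(P_1,\dots,P_N)$ put
\begin{equation}\label{Na}
\cN_a[P](u)=\sum_{i=0}^{s}\sum_{k=1}^N(-1)^k\,w_i(u)\,P_k(u-i)\,q_{a,i+k}(u).
\end{equation}
A function given near the zeros of a polynomial $\psi$ has a remainder modulo $\psi$. This is the polynomial of degree less than $\deg\psi$ that agrees with it at these zeros, counted with multiplicity. We obtain two linear maps on collections with $P_N=0$.
\begin{itemize}
\item $\cN(C,B)$ acts on collections of degree less than $M$. It returns the remainders of $\cN_1[P],\dots,\cN_{N-1}[P]$ modulo $\prod_{j=1}^M(u-\theta_j)$.
\item $\hN(C,B)$ is defined when $C$ belongs to a long chain. It acts on collections of degree at most $M$, and returns the remainders modulo $\prod_{j=0}^M(u-\theta_j)$.
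\end{itemize}
In the monomial basis these are square matrices of sizes $(N-1)M$ and $(N-1)(M+1)$. Their entries remain continuous when the inhomogeneities of sites with equal spins collide. We set
\begin{equation}
D(C,B)=\det\cN(C,B),\qquad \hD(C,B)=\det\hN(C,B).
\end{equation}

\subsection{Overlaps for different impurity parameters}

\begin{theorem}\label{Th1}
Consider $r$ long chains that differ only in the value of $\theta_0$. Let $C_1,\dots,C_r$ be simple eigenvalues of these chains, all of the same weight, and put $C_{r+1}=C_1$. Then
\begin{equation}\label{main1}
\tr\bigl(\Pi_{C_1}\cdots\Pi_{C_r}\bigr)\prod_{i=1}^rD(C_i,C_i)=\prod_{i=1}^rD(C_i,C_{i+1}).
\end{equation}
Suppose that the $\kappa_a$ are distinct and that all eigenvalues of the short chain are simple. Then, for all but finitely many $\theta_0$, every eigenvalue $C$ of the long chain is simple and has $D(C,C)\ne0$.
\end{theorem}

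Eigenvectors of different weights are orthogonal. The case $r=2$ is \eqref{intro}, and larger $r$ gives the phases needed for a sequence of quenches.

For a site with $s_j=1$, formula \eqref{Na} becomes
\begin{equation}\label{Na1}
\cN_a[P]=(-1)^a\Bigl(\tau^B_a(u-1)P_1(u)+\frac{\Lambda_1^C(u)}{\Lambda^C_0(u-1)}P_a(u-1)-P_{a+1}(u)\Bigr).
\end{equation}
If all bulk sites are of this type, we can eliminate $P_2,\dots,P_{N-1}$. Up to a sign that does not depend on the states,
\begin{equation}\label{small}
D(C,B)=\det_M\sum_{k=0}^{N-1}\mathsf{L}^{N-1-k}\,\mathsf{Y}_k .
\end{equation}
Here $\mathsf L$ and $\mathsf Y_k$ act on polynomials of degree less than $M$, modulo $\prod_{j=1}^M(u-\theta_j)$:
\begin{equation}
(\mathsf Lp)(u)=\frac{\Lambda^C_1(u)}{\Lambda^C_0(u-1)}\,p(u-1),\qquad (\mathsf Y_kp)(u)=\tau^B_k(u-1)\,p(u).
\end{equation}
For a homogeneous bulk the modulus is $u^M$, so only Taylor coefficients of the eigenvalues enter.

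As a check, take $N=2$, $M=1$, $s_0=s_1=1$, $\theta_1=0$ and $\lambda=(1,1)$. For $\theta_0=\alpha$ the two values $z,\tilde z$ of $\Lambda_1(0)$ are the eigenvalues of
$\left(\begin{smallmatrix}-\alpha\kappa_1&\kappa_1\\ \kappa_2&-\alpha\kappa_2\end{smallmatrix}\right)$.
Let $z',\tilde z'$ be those for $\theta_0=\beta$, and let $C,B$ correspond to $z,z'$. Then \eqref{small} equals $z/(1+\alpha)-\tilde z'/(1+\beta)$, and \eqref{intro} gives
\[
\tr\Pi_C\Pi_B=\frac{zz'+\tilde z\tilde z'+2\kappa_1\kappa_2(1-\alpha\beta)}{(z-\tilde z)(z'-\tilde z')} .
\]
Direct multiplication of the two $2\times2$ projectors gives the same expression.

\subsection{Impurity operators and the addition of a site}

Now let $s_0=1$, and let $C$ belong to the long chain with $\theta_0=\alpha$. For $a=1,\dots,N$ introduce the collection
\begin{equation}
G^a=\bigl(\sigma_1^a\Lambda^C_0,\ \dots,\ \sigma^a_{N-1}\Lambda^C_0,\ \Lambda^C_N\bigr).
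\end{equation}
Let $g^a$ be the column formed by the remainders of $\cN_1[G^a],\dots,\cN_{N-1}[G^a]$ modulo $\Lambda_0^C$. Let $\mathrm{ev}$ be the row $P\mapsto P_1(\alpha)$. We define
\begin{equation}\label{da}
\Delta_a(C,B)=\det\begin{pmatrix}\hN(C,B)&g^a\\ \mathrm{ev}&0\end{pmatrix},\qquad
d_a(C,B)=\frac{\Delta_a(C,B)}{\Lambda_1^C(\alpha)\,\hD(C,C)} .
\end{equation}

\begin{theorem}\label{Th2}
Let $s_0=1$, and let $C$ be a simple eigenvalue of the long chain with $\theta_0=\alpha$. Then the denominator in \eqref{da} is not zero, and the following formulas hold, with the matrix units acting on site $0$.

{\rm(i)} Let $B$ be a simple eigenvalue of the long chain with $\theta_0=\beta\ne\alpha\pm1$. If $\lambda^C-\lambda^B=\epsilon_a-\epsilon_b=\epsilon_{b'}-\epsilon_{a'}$, then
\begin{equation}\label{main2}
\tr\bigl(\Pi_C\,E_{ab}\,\Pi_B\,E_{a'b'}\bigr)=d_a(C,B)\,d_{a'}(B,C).
\end{equation}

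{\rm(ii)} Let $B$ be a simple eigenvalue of the short chain, with $\lambda^C=\lambda^B+\epsilon_a$. Then $D(B,B)\neq0$ and
\begin{equation}\label{main3}
\tr\bigl(\Pi_C\,(E_{aa}\otimes\Pi_B)\bigr)=d_a(C,B)\,\frac{D(B,C)}{D(B,B)} .
\end{equation}
\end{theorem}

For other weights the traces vanish. For equal weights, summing \eqref{main2} over $a=b$ and $a'=b'$ gives a second formula for $\tr\Pi_C\Pi_B$. Its denominators never vanish, and it applies also to simple singlets of the untwisted chain $K=1$. At $\alpha=\beta$, \eqref{main2} gives ordinary one-site form factors, of the kind studied in \cite{BelPRS,GroPR}.

\section{Overlaps and quenches in the Kondo model\label{S-K}}

Consider $M$ chiral fermions with $N$ colours on a circle of length $\ell$, and an impurity of spin $s$ at the origin. A fermion that passes the impurity is scattered by
\begin{equation}
S=\frac{X-\alpha}{s-\alpha},\qquad \mathrm{Re}\,\alpha=\frac{s-1}2,\quad \mathrm{Im}\,\alpha\ne0 .
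\end{equation}
This matrix is unitary, with eigenvalues $1$ and $(\alpha+1)/(\alpha-s)$, so $\alpha$ parametrizes the Kondo coupling. We include a unitary twist $K$ with distinct eigenvalues.

Take the long chain with $s_0=s$, $\theta_0=\alpha$, and with $s_j=1$, $\theta_j=0$ in the bulk. Then
\begin{equation}
Z:=\frac{(\Lambda_0t_1)(0)}{s-\alpha}=U K_1S_{10},
\end{equation}
where $U$ moves the first bulk factor to the last place. A wave function $\Psi$ is defined for $0<y_1<\dots<y_M<\ell$ and takes values in the space of the chain. The Hamiltonian is $H=i\sum_j\partial/\partial y_j$, with the boundary condition
\[
\Psi(y_2,\dots,y_M,\ell)=(-1)^{M-1}Z\,\Psi(0,y_2,\dots,y_M).
\]
Let $z_C$ be the eigenvalue of $Z$ on $|C\rangle$. The Bethe eigenstates \cite{AndFL,TsvW} are
\begin{equation}
\Psi_{C,\bar k}=\ell^{-M/2}\det_M\bigl(e^{-ik_my_n}\bigr)\,|C\rangle,\qquad e^{-ik_m\ell}=z_C,\qquad E=\sum_mk_m .
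\end{equation}

Now change $\alpha$ to $\beta$. By section~\ref{S-N} the short chain has only simple eigenvalues. Hence \eqref{intro} holds for all pairs of equal weight, except at finitely many values of $\alpha$ and $\beta$. For $s=1$ theorem~\ref{Th2} leaves no exceptions. The overlap of two Slater determinants is the determinant of the one-particle overlaps. Therefore
\begin{equation}\label{prob}
\bigl|\langle\Psi_{C,\bar k}|\Psi_{B,\bar k'}\rangle\bigr|^2
=\frac{D(C,B)D(B,C)}{D(C,C)D(B,B)}\ \biggl|\det_M\frac{z_B/z_C-1}{\ell\,(k_m-k'_n)}\biggr|^2 ,
\end{equation}
where the last factor is understood as a limit if $z_B=z_C$. These probabilities determine the distribution of the work done in the quench.

In the Loschmidt amplitude the sum over $\bar k'$ can be done exactly. On the spin state $|B\rangle$ the new Hamiltonian $H'$ acts as the free one. It shifts each one-particle function by $t$, continuing it by the rule $f(y+\ell)=z_Bf(y)$. For $0\le t\le\ell$ this multiplies the shifted plane waves by $z_B/z_C$ on an interval of length $t$. Hence
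\begin{multline}\label{echo}
\langle\Psi_{C,\bar k}|e^{-iH't}|\Psi_{C,\bar k}\rangle=e^{-iEt}\sum_B\frac{D(C,B)D(B,C)}{D(C,C)D(B,B)}\\
\times\det_M\Bigl(\delta_{mn}+\frac{z_B/z_C-1}{\ell}\int_{-t}^0e^{i(k_m-k_n)y}\,dy\Bigr),
\end{multline}
where $B$ runs over the eigenvalues of weight $\lambda^C$ at the new coupling.

The creation of a fermion of colour $a$ at $y=0$ adds a site in the state $e_a$, between the impurity and the first fermion. Using the cyclicity of the trace, we move the $L$-operator of the impurity to the right end of \eqref{T}. This conjugates both chains by the same action of $K$ on the impurity. The new fermion then plays the role of site $0$, and the impurity belongs to the bulk. Thus \eqref{main3} is the spin factor of the one-electron spectral weight. The charge factor is again a determinant of one-particle overlaps.

In the $f$-channel model the spin sector is the chain with bulk spins $s_j=f$ \cite{AndD}. Theorems \ref{Th1} and \ref{Th2} apply to its simple eigenvalues as stated.

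\section{Calculation of the overlaps\label{S-D}}

\subsection{A linear system for the difference of two eigenvalues}

In this subsection a congruence near $\theta_j$ is taken modulo $\Lambda_0(u)$. In the first two lemmas the twist need not be diagonal.

\begin{lemma}\label{L-fus}
For any eigenvalue $C$, any site $j$ of its chain and any $n\ge0$,
\begin{equation}\label{fus}
\sum_{i=0}^{s_j}(-1)^{n-i}\,w_i(u)\,\Lambda^C_{n-i}(u-i)\equiv0 .
\end{equation}
\end{lemma}

The proof is given in appendix~\ref{A-L}.

\begin{lemma}\label{L-ker}
Let $C$ and $B$ be eigenvalues of two chains with the same sites, possibly with different twists. Then $\cN_a[\Lambda^C-\Lambda^B]\equiv0$ at every site.
\end{lemma}

\begin{proof}
Take $q_{a,n}$ from $B$, put $q_{a,0}=0$, and write
\begin{equation}\label{Ri}
R_i[\Lambda]=\sum_{k=0}^N(-1)^k\Lambda_k(u-i)\,q_{a,i+k}(u),\qquad i=0,\dots,s_j.
\end{equation}
Collecting the coefficient of each $q_{a,n}$, we find from \eqref{fus} that $\sum_iw^C_iR_i[\Lambda^C]\equiv0$ and $\sum_iw^B_iR_i[\Lambda^B]\equiv0$. By \eqref{q}, $R_i[\Lambda^B]=0$ for $i\ge1$. Since $w^B_0=1$, we also have $R_0[\Lambda^B]\equiv0$. The two chains have the same $\Lambda_0$, so
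\[
\cN_a[\Lambda^C-\Lambda^B]=\sum_iw_i^C\bigl(R_i[\Lambda^C]-R_i[\Lambda^B]\bigr)\equiv0.\qedhere
\]
\end{proof}

\begin{lemma}\label{L-jac}
Let $C$ be simple. Then $D(C,C)\ne0$ if $C$ belongs to the short chain, and $\hD(C,C)\ne0$ if it belongs to the long chain.
\end{lemma}

The proof is given in appendix~\ref{A-J}.

\subsection{Covectors that do not depend on the impurity}

Let $\xi\in V^*$ be given by $\xi(e_a)=1$ for all $a$, and let $V'=\ker\xi$. Let $\xi_j$ be the covector on site $j$ that evaluates a polynomial at $x=(1,\dots,1)$. We write $\langle\xi|$ for the tensor product of the $\xi_j$ over a chain. In this subsection the inhomogeneities and the twist are generic.

\begin{lemma}\label{L-gen}
All eigenvalues are simple, and $\langle\xi|B\rangle\ne0$ for every eigenvector.
\end{lemma}

\begin{proof}
Both conditions are Zariski open, so it is enough to check them when the $\theta_j$ are far apart. In this limit \eqref{tk} gives
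\[
t_k(\theta_j+u)\to\sigma_k+u^{-1}\sum_a\sigma_k^a\,(x_a\partial_a)_j .
\]
The $N\times N$ matrix $(\sigma^a_k)$ is invertible for distinct non-zero $\kappa_a$. Hence the limiting operators have simple joint spectrum. Their eigenvectors are the monomials, on which $\langle\xi|$ equals $1$.
\end{proof}

Let $\bar\mu=(\mu_1,\dots,\mu_M)$, where $\mu_j$ is a Young diagram with at most $N-1$ rows and at most $s_j$ columns. On the short chain define
\begin{equation}\label{omega}
\langle\bar\mu|=\langle\xi|\prod_{j=1}^Mt_{\mu_j}(\theta_j-s_j).
\end{equation}
The next lemma is the key step.

\begin{lemma}\label{L-loc}
For any matrix $K$, on the long chain,
\begin{equation}\label{loc}
\langle\xi|\prod_{j=1}^Mt_{\mu_j}(\theta_j-s_j)=\xi_0\otimes\langle\bar\mu| .
\end{equation}
In particular, this covector does not depend on $\theta_0$. It depends on $K$ only through the restriction $K|_{V'}$. The last statement remains true if a factor with $j=0$ is included in the product.
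\end{lemma}

\begin{proof}
The covector $\xi_j\,x_b\partial_a=\xi_j\,\partial_a$ does not depend on $b$. Also, $\sum_a\xi_j\,\partial_a=s_j\xi_j$ by Euler's identity. Regard $\xi_jL_j(u)$ as a map $V\to V\otimes(S^{s_j})^*$. These two facts say that

(a) $\xi_jL_j(u)\,v=v\otimes\xi_j$ for all $v\in V'$ and all $u$;

(b) the image of $\xi_jL_j(-s_j)$ lies in $V'\otimes(S^{s_j})^*$.

Put $\mu=\mu_j$. We may assume that $\mu$ is not empty. By \eqref{CBR},
\[
t_{\mu}(\theta_j-s_j)=\tr_{W_\mu}K^{\otimes|\mu|}\,\mathbf{L}_0\mathbf L_1\cdots\mathbf L_M ,
\]
where $\mathbf L_i$ is the ordered product of the $L$-operators of site $i$ over the boxes of $\mu$. Apply this operator to a covector of the form $\xi_0\otimes\dots\otimes\xi_j\otimes\omega$.

The leftmost factor of $\mathbf L_j$ is $L_j(-s_j)$, and it is the only factor that acts in the first copy of $V$. By (b), $\xi_j\mathbf L_j$ maps $W_\mu$ into $W'\otimes(S^{s_j})^*$, where $W'$ consists of the vectors in $W_\mu$ annihilated by $\xi$ in the first copy.

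We claim that $W'\subset(V')^{\otimes|\mu|}$. Choose a basis of $V^*$ whose first element is $\xi$. The tensor products of column wedges, labelled by semistandard tableaux of shape $\mu$, restrict to a basis of $W_\mu^*$ \cite[Chapter 8]{Ful}. A semistandard tableau that contains the letter $1$ has it in the first box, so the corresponding covector vanishes on $W'$. These covectors span all weight subspaces of $W_\mu^*$ that involve $\xi$. This proves the claim.

By (a), for $i<j$ the operator $\xi_i\mathbf L_i$ acts on $(V')^{\otimes|\mu|}$ as the identity times $\xi_i$. The twist is then applied to vectors in $(V')^{\otimes|\mu|}$ only. Thus the result has the form $\xi_0\otimes\dots\otimes\xi_{j-1}\otimes\omega'$. Here $\omega'$ depends only on $\omega$, on the sites $j,\dots,M$ and on $K|_{V'}$. The transfer matrices commute, so we may apply them in the order $j=M,M-1,\dots$, and the lemma follows.
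\end{proof}

The determinants of section~\ref{S-R} involve $B$ only through the eigenvalues of the operators in \eqref{omega}.

\begin{lemma}\label{L-exp}
There are coefficients $c_{\bar\mu}(C)$, independent of $B$, such that
\begin{equation}\label{exp}
D(C,B)=\sum_{\bar\mu}c_{\bar\mu}(C)\prod_{j=1}^M\tau^B_{\mu_j}(\theta_j-s_j).
\end{equation}
The determinant $\hD(C,B)$ has such an expansion with $j=0,\dots,M$. The determinant $\Delta_a(C,B)$ has one with $j=1,\dots,M$.
\end{lemma}

\begin{proof}
Replace the remainders by the values at the points $\theta_j$. This changes the determinants by a power of the Vandermonde determinant. Site $j$, of spin $s$, now gives $N-1$ rows. They are obtained by applying one linear map, independent of $B$, to the vectors
\[
q_b=\bigl(q_{b,n}(\theta_j)\bigr)_{n=1}^{s+N-1},\qquad b=1,\dots,N-1 .
\]
By multilinearity and antisymmetry in these rows, the determinant is linear in the maximal minors of the matrix $(q_b)$, separately for each site.

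By \eqref{q}, the $q_b$ span the kernel of the $s\times(s+N-1)$ matrix with entries $(-1)^{n-i}\tau^B_{n-i}(\theta_j-i)$. The first $s$ columns of this matrix are unitriangular, and the last $N-1$ components of the $q_b$ form the unit matrix. Therefore the maximal minors of $(q_b)$ equal, up to signs, the complementary minors of this matrix. By \eqref{CBR}, the minor on the columns $n_1>\dots>n_s$ is $\pm\tau^B_\mu(\theta_j-s)$, where $\mu'_l=n_l+l-s-1$. These diagrams have at most $N-1$ rows and at most $s$ columns.

It remains to remove site $0$ from the expansion of $\Delta_a$. By \eqref{Na1}, its rows contain $B$ only in the terms $\tau^B_b(\alpha-1)P_1(\alpha)$. Since $G^a_1(\alpha)=0$, these terms are removed by subtracting multiples of the last row in \eqref{da}.
\end{proof}

\subsection{Proof of theorem~\ref{Th1}}

Simple eigenvalues, their projectors and the determinants are continuous in the parameters. Hence it is enough to prove \eqref{main1} for generic parameters. By lemma~\ref{L-gen} we may normalize all eigenvectors by $\langle\xi|B\rangle=1$.

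Let $C$ belong to the long chain with $\theta_0=\alpha$, and consider the covector
\begin{equation}
\langle\Omega_C|=\sum_{\bar\mu}c_{\bar\mu}(C)\ \xi_0\otimes\langle\bar\mu| .
\end{equation}
By lemmas \ref{L-loc} and \ref{L-exp},
\begin{equation}\label{OmB}
\langle\Omega_C|B\rangle=D(C,B)
\end{equation}
for every eigenvector of the long chain, with \emph{any} generic value of $\theta_0$.

First take $\theta_0=\alpha$, $B\ne C$ and $\lambda^B=\lambda^C$. The collection $P=\Lambda^C-\Lambda^B$ is non-zero, and $P_N=0$. By \eqref{asym}, $\tau^C_k-\tau_k^B=O(u^{-2})$. Since $\deg\Lambda_0=M+1$, all $P_k$ have degree less than $M$. By lemma~\ref{L-ker}, $P$ lies in the kernel of $\cN(C,B)$, so $D(C,B)=0$.

These eigenvectors, together with $|C\rangle$, form a basis of the subspace of weight $\lambda^C$. Thus $\langle\Omega_C|=D(C,C)\langle C|$ on this subspace. The subspace itself does not depend on $\theta_0$. Using \eqref{OmB} again, now for another value of $\theta_0$, we obtain
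\begin{equation}
D(C,C)\,\langle C|B\rangle=D(C,B)
\end{equation}
whenever $\lambda^B=\lambda^C$. Since $\tr(\Pi_{C_1}\cdots\Pi_{C_r})=\prod_i\langle C_i|C_{i+1}\rangle$, this proves \eqref{main1}.

For the last statement of the theorem, fix the bulk and the twist, and let $\theta_0\to\infty$. The transfer matrices of the long chain tend to those of the short chain. The monomials in $S^{s_0}$ have distinct weights, so a weight subspace of the long chain is a sum of distinct weight subspaces of the short chain. The limiting spectrum in it is therefore simple. Different weights are separated by \eqref{asym}, because the $\kappa_a$ are distinct.

If $C$ tends to the eigenvalue $B$ of the short chain, then \eqref{w} and \eqref{q} show that $D(C,C)\to D(B,B)$. This limit is not zero by lemma~\ref{L-jac}. Thus both assertions hold for large $\theta_0$. They are Zariski open conditions on $\theta_0$, so they fail at finitely many points at most. \qed

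\subsection{Proof of theorem~\ref{Th2}}

Since $s_0=1$, the numerator of $L_0(u-\alpha)$ at $u=\alpha$ is a permutation. Hence
\begin{equation}\label{inv}
(\Lambda_0t_1)(\alpha)=Y K_0,\qquad Y=\prod_{j\ge1}^{\longrightarrow}(\alpha-\theta_j+X_{0j}),
\end{equation}
where $K_0$ acts on site $0$. Admissibility excludes $\alpha=\theta_j-s_j$ and $\alpha=\theta_j+1$. So $Y$ is invertible and $\Lambda^C_1(\alpha)\ne0$. Together with lemma~\ref{L-jac}, this shows that none of the denominators vanish. We may again take generic parameters and normalize by $\langle\xi|B\rangle=1$.

Let $\langle\widehat\Omega_C|$ be the covector obtained from the expansion of $\hD(C,\cdot)$ in lemma~\ref{L-exp}, by replacing the eigenvalues with the operators and applying them to $\langle\xi|$. For any other eigenvalue $B$ of the same chain, $\Lambda^C-\Lambda^B$ has degree at most $M$. Lemma~\ref{L-ker} gives $\hD(C,B)=0$. Therefore $\langle\widehat\Omega_C|=\hD(C,C)\langle C|$ on the whole space.

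Introduce $F_a=\sum_bE_{ab}=e_a\otimes\xi$ and an auxiliary twist
\[
K'=K(1-\varepsilon F_a),
\]
with generic $\varepsilon$. Its eigenvalues are $(1-\varepsilon)\kappa_a$ and $\kappa_b$ for $b\ne a$. It is conjugate to a generic diagonal twist, so the long chain with twist $K'$ and $\theta_0=\alpha$ has a basis of eigenvectors $|B'\rangle$. We do not normalize them. Since $K'|_{V'}=K|_{V'}$, lemma~\ref{L-loc} gives
\begin{equation}\label{p1}
\hD(C,C)\,\langle C|B'\rangle=\hD(C,B')\,\langle\xi|B'\rangle .
\end{equation}

The coefficients $\sigma_k$ for $K$ and $K'$ differ by $\varepsilon\sigma_k^a$. Thus $\Lambda^C-\Lambda^{B'}=P+\varepsilon G^a$, where $P_N=0$ and $\deg P_k\le M$. By lemma~\ref{L-ker}, $\hN(C,B')P=-\varepsilon g^a$. Cramer's rule gives
\begin{equation}\label{p2}
\hD(C,B')\,P_1(\alpha)=\varepsilon\,\Delta_a(C,B').
\end{equation}

On the other hand, \eqref{inv} shows that passing from $K$ to $K'$ multiplies $(\Lambda_0t_1)(\alpha)$ on the right by $1-\varepsilon F_a$, acting on site $0$. Since $G^a_1(\alpha)=0$, we find
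\begin{equation}\label{p3}
P_1(\alpha)\,\langle C|B'\rangle=\varepsilon\,\Lambda^C_1(\alpha)\,\langle C|F_a|B'\rangle .
\end{equation}
Combining \eqref{p1}--\eqref{p3}, we get $\langle C|F_a|B'\rangle=d_a(C,B')\langle\xi|B'\rangle$.

Let $c^a_{\bar\mu}$ be the coefficients in the expansion of $d_a(C,\cdot)$ given by lemma~\ref{L-exp}. The $|B'\rangle$ form a basis, and the covectors \eqref{loc} are the same for $K$ and $K'$. Hence
\begin{equation}\label{p4}
\langle C|F_a=\sum_{\bar\mu}c^a_{\bar\mu}\ \xi_0\otimes\langle\bar\mu| .
\end{equation}

Evaluate \eqref{p4} on an eigenvector of the long chain with twist $K$ and $\theta_0=\beta$. By lemma~\ref{L-loc}, $\langle C|F_a|B\rangle=d_a(C,B)$. If $\lambda^C-\lambda^B=\epsilon_a-\epsilon_b$, only the term $E_{ab}$ of $F_a$ contributes. In the same way $\langle B|E_{a'b'}|C\rangle=d_{a'}(B,C)$. The product of these two equalities is \eqref{main2}.

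Finally, let $B$ belong to the short chain. Evaluating \eqref{p4} on $e_a\otimes|B\rangle$, we obtain
\[
\langle C|\bigl(e_a\otimes|B\rangle\bigr)=d_a(C,B).
\]
Any two eigenvalues of the short chain differ by polynomials of degree less than $M$. Lemma~\ref{L-ker} therefore gives $\sum_{\bar\mu}c_{\bar\mu}(B)\langle\bar\mu|=D(B,B)\langle B|$. By \eqref{loc},
\[
\bigl(\xi_0\otimes\langle B|\bigr)|C\rangle=\frac{D(B,C)}{D(B,B)}.
\]
If $\lambda^C=\lambda^B+\epsilon_a$, only the $a$th component of $\xi_0$ contributes here. The product of the last two formulas is \eqref{main3}. \qed

\section*{Conclusion}

A change of one inhomogeneity changes the monodromy matrix, but it leaves the separated covectors of the bulk unchanged. For this reason the overlaps that govern an impurity quench are determinants for every $N$. Each of them can be evaluated in polynomial time from the Bethe roots of the two states.

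Our formulas are exact at finite size, and we have not taken the thermodynamic limit. In particular, we do not derive the universal $SU(2)$ overlap function of \cite{LukSJV}. Formula \eqref{small} reduces its calculation, and that of its $SU(N)$ analogue, to the asymptotics of explicit determinants. Antisymmetric impurity representations are not covered either, because property (a) in the proof of lemma~\ref{L-loc} fails for them.

\appendix

\section{Proofs of formula \eqref{tk} and lemma~\ref{L-fus}\label{A-L}}

Let $X_i$ act in the $i$th copy of $V$ and on one fixed site of spin $s$. Let $\mathbf P_{1i}$ permute the copies. Colons denote normal ordering, with all $x_b$ to the left of all $\partial_a$. Commuting one derivative to the right gives
\begin{equation}\label{wick}
X_1\,{:}X_2\cdots X_m{:}\;=\;{:}X_1\cdots X_m{:}\;+\;{:}X_2\cdots X_m{:}\,\sum_{i=2}^m\mathbf P_{1i}.
\end{equation}

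The operator ${:}X_1X_i{:}$ vanishes on antisymmetric tensors, because the $x_b$ commute. So $X_1X_i=-X_i$ on $\wedge^kV$. Put $X'=X_2+\dots+X_k$. On $\wedge^kV$ we then have
\[
(u+X_1)(u-1+X')=(u-1)(u+X_1+X').
\]
By induction on $k$,
\[
(u+X_1)(u-1+X_2)\cdots(u-k+1+X_k)=(u-1)\cdots(u-k+1)\,(u+X^{(k)})
\]
on $\wedge^kV$. This proves \eqref{tk}.

On symmetric tensors, induction with \eqref{wick} gives
\begin{equation}\label{cap}
(X_1-m+1)(X_2-m+2)\cdots X_m=\;{:}X_1\cdots X_m{:}\,.
\end{equation}
The right side contains $m$ derivatives, so it vanishes on $S^s$ for $m>s$.

We prove \eqref{fus} as an identity between commuting operators. By continuity, we may take generic inhomogeneities. Let $h_m(u)=t_{(m)}(u-m+1)$, where $(m)$ is the diagram with one row, and let $h_0=1$. Expanding \eqref{CBR} along the first row, we obtain
\[
\sum_{i=0}^m(-1)^{m-i}h_i(u)\,t_{m-i}(u-i)=0,\qquad m\ge1.
\]
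Hence the operators $w_i(u)=\Lambda_0(u)h_i(u)/\Lambda_0(u-i)$ solve \eqref{w} for all $m\ge1$.

In the trace that defines $h_m(u)$, the numerator of the factor of site $j$ at $u=\theta_j$ is \eqref{cap}. For $m>s_j$ it vanishes, so $h_m$ has no pole at $\theta_j$, and $w_m(\theta_j)=0$. At $u=\theta_j$ the sum in \eqref{w} may therefore be cut off at $i=s_j$. This is \eqref{fus} for $n\ge1$. For $n=0$ the left side of \eqref{fus} is $\Lambda_0(u)$ itself. \qed

\section{Proof of lemma~\ref{L-jac}\label{A-J}}

Consider a chain, long or short, with $p$ sites. We show that the determinant in question is the Jacobian of a polynomial system at a simple solution.

Keep $\Lambda_0$ and $\Lambda_N$ fixed. For $1\le k<N$ put $\Lambda_k=\sigma_k\Lambda_0+P_k$, with unknown polynomials $P_k$ of degree less than $p$. Construct $w_i$ and $q_{a,n}$ from these $\Lambda_k$, and impose the equations
\begin{equation}\label{sys}
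R_0[\Lambda]\equiv0,\qquad a=1,\dots,N-1,
\end{equation}
at all sites, with $R_0$ as in \eqref{Ri}. There are $(N-1)p$ equations for $(N-1)p$ unknown coefficients. By the proof of lemma~\ref{L-ker}, every eigenvalue is a solution.

At a site of spin $s$ write
\[
\rho_n=\sum_{i=0}^s(-1)^{n-i}w_i(u)\Lambda_{n-i}(u-i).
\]
Since $R_i=0$ for $i\ge1$, we have $R_0=\sum_iw_iR_i=\sum_{n\ge1}\rho_nq_{a,n}$. By \eqref{w}, $\rho_1=\dots=\rho_s=0$, so $R_0=\rho_{s+a}$. A variation of $P$ changes $q_{a,n}$ only for $n\le s$. Hence
\[
\delta R_0=\sum_iw_i\,\delta R_i=\cN_a[\delta P]+\sum_{n=1}^s\rho_n\,\delta q_{a,n}=\cN_a[\delta P].
\]
Thus the Jacobian of \eqref{sys} at an eigenvalue $C$ is $D(C,C)$ for the short chain and $\hD(C,C)$ for the long chain.

Give the coefficients of $P_k$ the degree $k$. Then $q_{a,n}$ has degree at most $s+a-n$, and equation \eqref{sys} has degree at most $s+a$. The parts of top degree are obtained by setting all $\sigma_k=0$ and $\Lambda_N=0$. We claim that they vanish simultaneously only at $P=0$.

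Suppose otherwise, and let $m\le N-1$ be the largest index with $P_m\ne0$. The relations $\rho_m\equiv\dots\equiv\rho_{m+s}\equiv0$ form a triangular linear system for $w_0,\dots,w_s$, with diagonal entries $\pm P_m(u-i)$. Since $w_0=1$, its determinant vanishes:
\[
\prod_{i=0}^sP_m(u-i)\equiv0 .
\]
So the number of zeros of $P_m$ in each string, counted with multiplicity, is at least the number of sites with this string. Distinct strings are disjoint. Hence $P_m$ has at least $p$ zeros, which contradicts $\deg P_m<p$.

It follows that \eqref{sys} has finitely many solutions. None of them escapes to infinity as the admissible parameters vary, so the solutions, with their multiplicities, depend continuously on the parameters. By the weighted B\'ezout theorem their number is
\[
\prod_j\prod_{a=1}^{N-1}\frac{s_j+a}{a}=\prod_j\dim S^{s_j},
\]
which is the dimension of the space of states.

For generic parameters, lemma~\ref{L-gen} provides this many distinct eigenvalues, so they are all the solutions. By continuity, for any admissible parameters the multiplicity of a solution equals the dimension of the corresponding generalized eigenspace. A simple eigenvalue is therefore a solution of multiplicity one, and the Jacobian there is not zero. \qed

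\begin{thebibliography}{99}

\bibitem{Sla89} N. A. Slavnov, {\it Calculation of scalar products of wave functions and form factors in the framework of the algebraic Bethe ansatz}, Theor. Math. Phys. {\bf 79} (1989) 502.

\bibitem{KitMT99} N. Kitanine, J. M. Maillet, V. Terras, {\it Form factors of the XXZ Heisenberg spin-$1/2$ finite chain}, Nucl. Phys. B {\bf 554} (1999) 647.

\bibitem{BelPRS} S. Belliard, S. Pakuliak, E. Ragoucy, N. A. Slavnov, {\it Form factors in $SU(3)$-invariant integrable models}, J. Stat. Mech. (2013) P04033.

\bibitem{GroLR} N. Gromov, F. Levkovich-Maslyuk, P. Ryan, {\it Determinant form of correlators in high rank integrable spin chains via separation of variables}, \texttt{arXiv:2011.08229}.

\bibitem{MaiNV} J. M. Maillet, G. Niccoli, L. Vignoli, {\it On scalar products in higher rank quantum separation of variables}, \texttt{arXiv:2003.04281}.

\bibitem{GroPR} N. Gromov, N. Primi, P. Ryan, {\it Form-factors and complete basis of observables via separation of variables for higher rank spin chains}, \texttt{arXiv:2202.01591}.

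\bibitem{VasTHS} R. Vasseur, K. Trinh, S. Haas, H. Saleur, {\it Crossover physics in the non-equilibrium dynamics of quenched quantum impurity systems}, Phys. Rev. Lett. {\bf 110} (2013) 240601.

\bibitem{AndFL} N. Andrei, K. Furuya, J. H. Lowenstein, {\it Solution of the Kondo problem}, Rev. Mod. Phys. {\bf 55} (1983) 331.

\bibitem{TsvW} A. M. Tsvelick, P. B. Wiegmann, {\it Exact results in the theory of magnetic alloys}, Adv. Phys. {\bf 32} (1983) 453.

\bibitem{Bet} E. Bettelheim, {\it Towards a non-equilibrium Bethe ansatz for the Kondo model}, \texttt{arXiv:1501.00424}.

\bibitem{LukSJV} S. L. Lukyanov, H. Saleur, J. L. Jacobsen, R. Vasseur, {\it Exact overlaps in the Kondo problem}, Phys. Rev. Lett. {\bf 114} (2015) 080601, \texttt{arXiv:1411.1664}.

\bibitem{AbeKT} C. Abetian, N. Kitanine, V. Terras, {\it Boundary overlap in the open XXZ spin chain}, \texttt{arXiv:2409.15194}.

\bibitem{AndD} N. Andrei, C. Destri, {\it Solution of the multichannel Kondo problem}, Phys. Rev. Lett. {\bf 52} (1984) 364.

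\bibitem{MaiN} J. M. Maillet, G. Niccoli, {\it On quantum separation of variables}, J. Math. Phys. {\bf 59} (2018) 091417.

\bibitem{RyaV} P. Ryan, D. Volin, {\it Separated variables and wave functions for rational $gl(N)$ spin chains in the companion twist frame}, J. Math. Phys. {\bf 60} (2019) 032701; see also \texttt{arXiv:2002.12341}.

\bibitem{CavGL} A. Cavagli\`a, N. Gromov, F. Levkovich-Maslyuk, {\it Separation of variables and scalar products at any rank}, \texttt{arXiv:1907.03788}.

\bibitem{BarBLR} T. Bargheer, C. Bercini, G. Lefundes, P. Ryan, {\it Structure constants from Q-systems and separation of variables}, \texttt{arXiv:2603.26617}.

\bibitem{MukTV} E. Mukhin, V. Tarasov, A. Varchenko, {\it Spaces of quasi-exponentials and representations of the Yangian $Y(\mathfrak{gl}_N)$}, Transform. Groups {\bf 19} (2014) 861, \texttt{arXiv:1303.1578}.

\bibitem{KulR} P. P. Kulish, N. Yu. Reshetikhin, {\it Diagonalization of $GL(N)$ invariant transfer matrices and quantum $N$-wave system (Lee model)}, J. Phys. A {\bf 16} (1983) L591.

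\bibitem{Che} I. V. Cherednik, {\it An analogue of the character formula for Hecke algebras}, Funct. Anal. Appl. {\bf 21} (1987) 172.

\bibitem{BazR} V. V. Bazhanov, N. Yu. Reshetikhin, {\it Restricted solid-on-solid models connected with simply laced algebras and conformal field theory}, J. Phys. A {\bf 23} (1990) 1477.

\bibitem{Mol} A. Molev, {\it Yangians and Classical Lie Algebras}, Amer. Math. Soc., 2007.

\bibitem{KunNS} A. Kuniba, T. Nakanishi, J. Suzuki, {\it T-systems and Y-systems in integrable systems}, J. Phys. A {\bf 44} (2011) 103001.

\bibitem{Ful} W. Fulton, {\it Young Tableaux}, Cambridge Univ. Press, 1997.

\end{thebibliography}
\end{document}
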